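\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{flem}{Fundamental Lemma}
\newtheorem*{stat}{Statement}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\head}[1]{\par\vspace{1cm}\noindent{\bf #1}\par\nopagebreak\medskip}

\begin{document}

\centerline{\Large Elliptic Calogero--Moser Operators and Indefinite Metric}

\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract}. {\it For integer coupling constants, the Bloch
eigenfunctions of the elliptic Calogero--Moser operator are
parametrized by an algebraic variety. They have poles on the real
space. Grinevich and Novikov conjectured in 2009 that, for any number
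of particles, these functions nevertheless give a spectral
decomposition on the whole space with respect to an indefinite inner
product. We prove this conjecture, for all reduced root systems. We
obtain an inversion formula, a Parseval identity and a Paley--Wiener
theorem describing the image of the transform. The spectral measure
is the algebraic form
$d\lambda_1\wedge\dots\wedge d\lambda_n/\sqrt{R(\lambda)}$, where $R$
is a polynomial in the eigenvalues of the quantum integrals. In
contrast with the Lam\'e operator, the spectrum can be non-real for a
rectangular period lattice.}

\head{Introduction}

The many-dimensional counterpart of the Lam\'e operator is the
elliptic Calogero--Moser operator
\[
L=-\Delta+\sum_{\alpha\in\Sigma_+}m_\alpha(m_\alpha+1)(\alpha,\alpha)\,
\wp\bigl((\alpha,x)\bigr),\qquad x\in\R^n .
\]
Here $\Sigma$ is a root system and $\wp$ has periods $1,\tau$. For
$\Sigma=A_n$ it describes $n+1$ particles with the centre of mass
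removed. Chalykh and Veselov \cite{CV} proposed that $L$ is of
finite-gap type when the $m_\alpha$ are integers. The algebraic side
of this picture is well established. Felder and Varchenko \cite{FV}
found the Bloch eigenfunctions for $A_n$ by a Bethe ansatz. Algebraic
integrability was proved in \cite{BEG} for $A_n$, and for all root
systems by Chalykh, Etingof and Oblomkov \cite{CEO}, who also showed
that the Bloch eigenfunctions form an algebraic family.

These eigenfunctions are not locally square integrable, so their
spectral meaning is unclear. For $n=1$, Grinevich and Novikov
constructed an indefinite inner product in which they are orthogonal
\cite{GN1}, and later proved an expansion theorem \cite{GN2}. That
proof removes the singularities by Crum transformations, a
one-dimensional tool. Remark 1 of \cite{GN1} conjectures a positive
answer to the following question.

\medskip
{\bf Problem}: For $n>1$, do the Bloch eigenfunctions of $L$ give a
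spectral decomposition of some space of functions on the whole of
$\R^n$, with an indefinite inner product?
\medskip

We prove that they do. The space consists of the functions that are
quasi-invariant along the singular hyperplanes. Our main result,
Theorem 3, says that integration against the Bloch functions is an
isometry which diagonalizes all quantum integrals. It gives the
inverse transform, and it identifies the transforms of compactly
supported functions with the holomorphic functions of Paley--Wiener
type on the spectral variety. Theorem 1 provides the spectral measure,
and Theorem 2 treats the periodic problem.

The closest many-dimensional results known to us are not elliptic.
Inner products defined by a complex shift of the cycle were used by
Etingof and Varchenko \cite{EV} and by Chalykh and Etingof \cite{CE}
for Macdonald operators, and by Feigin, Halln\"as and Veselov
\cite{FHV} for rational potentials. For hyperbolic potentials, with
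the usual positive inner product, inversion and Paley--Wiener theorems
are due to Opdam \cite{O}. In these cases the eigenfunctions are
labelled by a vector $k\in\C^n$ and have an explicit leading term in
an asymptotic region. An elliptic potential has no such region. We use
instead a Wronskian for systems of commuting operators, and the fact
that all Bloch functions are exponentials times members of one compact
family of theta quotients.

{\bf Throughout, $\Sigma$ is reduced and irreducible of rank $n\ge2$,
the $m_\alpha$ are positive integers invariant under the Weyl group
$W$, and $q=e^{2\pi i\tau}$ is real.} Thus the lattice is rectangular
or rhombic. Reality of $q$ is used only in the statements that involve
complex conjugation.

\begin{rem}
The same remark of \cite{GN1} also mentions the Dirichlet problem in
the domain bounded by the poles. We do not treat it here; see
\cite{T,CEO} for constructions of its eigenfunctions from Bloch
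functions.
\end{rem}

\head{Chapter 1. The Inner Product, the Spectral Variety and
Canonical Cycles.}

Let $V=\R^n$. Let $\Lambda\subset V$ be the lattice dual to the root
lattice $\Lambda^*$, and let $T=V/\Lambda$, with volume $|T|$. A
{\bf mirror} is a hyperplane $(\alpha,x)=r$ in $\C^n$ with
$r\in\Z+\tau\Z$; it is real if $r\in\Z$. A {\bf wall} is a hyperplane
$\alpha^\perp\subset V$. Let $\mathcal E$ be the ring of
$(\Lambda+\tau\Lambda)$-periodic meromorphic functions with poles only
on mirrors. With the odd Jacobi theta function, normalized by
$\theta'(0)=1$, put
\[
\Theta(x)=\prod_{\alpha\in\Sigma_+}\theta\bigl((\alpha,x)\bigr)^{m_\alpha}.
\]
Let $P_1(k)=(k,k),P_2,\dots,P_n$ be real homogeneous generators of the
$W$-invariant polynomials, of degrees $d_j$. Let $h_1,\dots,h_{|W|}$
be a homogeneous basis of all polynomials over the invariants. Recall
that $\sum(d_j-1)=|\Sigma_+|$ and $2\sum\deg h_b=|W|\,|\Sigma_+|$. We
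write $\|\lambda\|=1+\sum|\lambda_j|^{1/d_j}$. We start from two known
facts.

(A) \cite{Ch,EFMV} There are commuting $W$-invariant differential
operators $L_1=L,L_2,\dots,L_n$ with coefficients in $\mathcal E$ and
leading parts $P_j(-i\partial)$.

(B) \cite[Section 3]{CEO} Off the mirrors, the system
$L_ju=\lambda_ju$ is equivalent to a compatible first order system for
the functions $h_b(\partial)u$, polynomial in $\lambda\in\C^n$. Its
solutions are meromorphic on $\C^n$. They form a space $E_\lambda$ of
dimension $|W|$.

For $c\in\mathcal E$, let $\operatorname{ord}c$ be the lowest degree
in the expansion of $c$ at $x=0$ into homogeneous rational functions.
The {\bf weight} of a term $c\,\partial^\beta$ is
$|\beta|+\max(0,-\operatorname{ord}c)$, and the weight of an operator
is the largest weight of its terms.

\begin{lem}\label{ops}
The transpose $L_j^t$ is obtained from $L_j$ by the substitution
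$x\to-x$. The weight of $L_j$ is at most $d_j$. The $L_j$ can be
chosen formally self-adjoint, and we choose them so.
\end{lem}

\begin{proof}
As in \cite{CEO}, the principal symbol of an operator commuting with a
Schr\"odinger operator is constant along the lines $(x+tk,k)$. Hence
it has no poles, and if it is elliptic in $x$ it is independent of
$x$. By induction on the order, every $W$-invariant operator over
$\mathcal E$ commuting with $L$ lies in $\C[L_1,\dots,L_n]$. So we may
replace $L_j$ by the half-sum of $L_j$ and its formal adjoint.

Transposition followed by $x\to-x$ is an involution $\iota$ of this
algebra that preserves principal symbols. It changes the sign of
$L_j-\iota L_j$, so this difference vanishes.

The lowest homogeneous component of $L_j$ at the origin commutes with
that of $L$, which is a Schr\"odinger operator. Its principal symbol
is therefore polynomial in $x$, so its degree of homogeneity is at
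least $-d_j$. This is the bound on the weight.
\end{proof}

{\bf The space of functions.} Let $Q$ be the space of functions $f$ on
$V$, defined off the mirrors, such that $\Theta f$ extends to a smooth
function on $V$ and
\[
\Theta f-(\Theta f)\circ s\quad\text{is divisible by}\quad
\bigl((\alpha,x)-r\bigr)^{2m_\alpha+1}
\]
for the reflection $s$ in each real mirror $(\alpha,x)=r$. This is the
quasi-invariance condition of \cite{CV}; for $n=1$ it gives the space
of \cite{GN2}. Near a point lying on only one mirror, with normal
coordinate $t$, it means that
\begin{equation}\label{local}
f=t^{-m_\alpha}A+t^{m_\alpha+1}B,\qquad A,B\ \text{smooth and even in }t.
\end{equation}
We use three subspaces of $Q$. The space $Q_K$ consists of the
functions supported in a compact set $K$, and $\mathcal S$ of those
for which $\Theta f$ is a Schwartz function. For a character
$\varkappa:\Lambda\to\C^*$, the space $Q_\varkappa$ consists of the
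functions with $f(x+l)=\varkappa(l)f(x)$. It is a Fr\'echet space for
the $C^\infty$ convergence of $\Theta f$.

The operator $L$ commutes with the reflections in all mirrors and
preserves the form \eqref{local}. So the smooth function $\Theta^3Lf$
vanishes to order $2m_\alpha$ on each mirror, and is divisible by
$\Theta^2$. Thus $LQ\subset Q$, and $L$ is continuous on $Q_\varkappa$
by the closed graph theorem.

If $u\in E_\lambda$, its even and odd parts with respect to a mirror
are eigenfunctions of $L$. Their expansions in $t$ can begin only with
$t^{-m_\alpha}$ or $t^{m_\alpha+1}$. Hence $\Theta u$ is entire and
$E_\lambda\subset Q$. The spaces $E_\lambda$ form a holomorphic bundle
$E$ over $\C^n$. For a holomorphic section $u$, the function
$\Theta u$ is holomorphic in $(x,\lambda)$, also on the mirrors by
Cauchy's formula. We let $W$ act on $u$ through its usual action on
$\Theta u$, and define $u^*$ by $(\Theta u^*)(x)=(\Theta u)(-x)$. By
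Lemma \ref{ops}, $L_j^tu^*=\lambda_ju^*$.

\begin{lem}\label{dense}
The functions $f$ with $\Theta f$ real analytic are dense in
$Q_\varkappa$.
\end{lem}

\begin{proof}
We pass to vector-valued quasi-invariants, a device taken from
\cite{BC}. Let $G=W\ltimes\Lambda$, and let $\varkappa'$ be the
multiplier of $\Theta f$. Consider families of functions
$(F_g)_{g\in G}$ such that $F_{lg}=\varkappa'(l)F_g$ for
$l\in\Lambda$, and $F_g-F_{gs}$ is divisible by
$((\alpha,x)-r)^{2m_\alpha+1}$ for the reflection $s$ in each real
mirror. The group $G$ acts on them by
$(g'F)_g(x)=F_{gg'}(g'^{-1}x)$. The invariant smooth families are
exactly $F_g(x)=(\Theta f)(gx)$ with $f\in Q_\varkappa$.

If the quotients are taken as extra unknowns, the conditions become,
locally, a finite linear system with analytic coefficients. So the
analytic families form a coherent sheaf, which descends to $T$. By
Cartan's Theorem A \cite{Ca}, it is generated by finitely many global
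sections $F^{(\nu)}$. By Malgrange's flatness theorem
\cite[Chapter VI]{M}, a smooth solution of such a system is locally a
combination of analytic solutions with smooth coefficients. A
partition of unity now writes any smooth $\Lambda$-invariant family as
$\sum\phi_\nu F^{(\nu)}$ with $\phi_\nu\in C^\infty(T)$. Approximate
the $\phi_\nu$ by trigonometric polynomials and average over $W$.
\end{proof}

{\bf The inner product.} Fix $\xi\in V$ with
$0<|(\alpha,\xi)|<\im\tau$ for all roots. If $\Theta^r\phi$ is smooth
for some $r$, we regard $\phi$ as the distribution
$(\Theta^r\phi)(x)\,\Theta(x+i0\xi)^{-r}$. The boundary value exists
and has finite order \cite[Theorem 3.1.15]{H}. This rule does not
depend on $r$ and commutes with differentiation, so integration by
parts is allowed. It defines $\int\phi\,dx$ for rapidly decreasing
$\phi$, and the mean value $\langle\phi\rangle$ for periodic $\phi$.
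If $\Theta^r\phi$ is holomorphic in a strip containing $V+i\xi$, then
$\langle\phi\rangle$ is the ordinary mean over the torus
$T_\xi=(V+i\xi)/\Lambda$.

\begin{lem}\label{indep}
For $f_1\in Q_\varkappa$ and $f_2\in Q_{1/\varkappa}$, the mean
$\langle f_1f_2\rangle$ does not depend on $\xi$.
\end{lem}

\begin{proof}
By Lemma \ref{dense} we may assume that $\Theta f_1,\Theta f_2$ are
analytic, and use the residue argument of \cite{GN1,FHV}. By Cauchy's
theorem it suffices to compare the vectors $\xi_0\pm\epsilon\alpha^\vee$,
where $\xi_0$ is a small generic point of the wall $\alpha^\perp$.
Integrate first over the circles in the direction
$\alpha^\vee\in\Lambda$. The two integrals differ by residues at
points lying on only one mirror. By \eqref{local}, continued
analytically along the mirror, $f_1f_2$ is an even function of $t$
plus a regular one. So the residues vanish.
\end{proof}

Write $\varkappa(l)=e^{i(p,l)}$. For $c\in V$, let $T^*_c$ be the real
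torus of characters with $\im p=c$, with the measure
$dp=dp_1\wedge\dots\wedge dp_n$. Put
$f^\varkappa(x)=\sum_l\varkappa(l)^{-1}f(x+l)\in Q_\varkappa$. For
compactly supported functions and any $c$, and for functions in
$\mathcal S$ and $c=0$,
\begin{equation}\label{floq}
f=\frac{|T|}{(2\pi)^n}\int_{T^*_c}f^\varkappa\,dp,\qquad
\int f_1f_2\,dx=\frac{|T|^2}{(2\pi)^n}\int_{T^*_c}
\langle f_1^\varkappa f_2^{1/\varkappa}\rangle\,dp .
\end{equation}
Hence the {\bf inner product}
\[
[f_1,f_2]=\int f_1\bar f_2\,dx,\qquad f_1,f_2\in\mathcal S,
\]
does not depend on $\xi$. It is Hermitian, since conjugation replaces
$\xi$ by $-\xi$. It is nondegenerate, since $\mathcal S$ contains all
test functions supported off the mirrors, and on these it is the $L^2$
product. It has infinitely many negative squares. Indeed, near a
generic point of a mirror take $f=t^{-m_\alpha}\chi(t)\phi(x')$, where
$x'$ is the coordinate along the mirror and $0\le\chi\le1$ is an even
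cutoff equal to $1$ near $0$. Then
$[f,f]=-\int t^{-2m_\alpha}(1-\chi^2)\,dt\int|\phi|^2dx'$.

\medskip
{\bf The spectral variety.} A {\bf Bloch solution} is a nonzero
element of $E_\lambda$ which is an eigenvector of all translations in
$\Lambda+\tau\Lambda$. We call it {\bf regular} if its multiplier, a
character of $\Lambda+\tau\Lambda$, has trivial stabilizer in $W$. Its
$W$-translates then form a basis of $E_\lambda$. We write
$\varkappa=e^{i(p,\cdot)}$ for the restriction of the multiplier to
$\Lambda$. The quasimomentum $p$ is defined modulo $2\pi\Lambda^*$, so
$p_I=\im p$ is single-valued.

\begin{thm}\label{variety}
There are a reduced affine variety $\Gamma$ with an action of $W$, a
finite flat map $\lambda:\Gamma\to\C^n$ of degree $|W|$ whose fibres
are the orbits, and a holomorphic function $\Phi(x,\gamma)$ on
$\C^n\times\Gamma$, with the following properties.

1. For every $\gamma$, the function $\Psi=\Phi/\Theta$ is a Bloch
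solution in $E_{\lambda(\gamma)}$, it determines $\gamma$, and
$\Phi(0,\gamma)=1$. Every regular Bloch solution is a multiple of some
$\Psi(\cdot,\gamma)$. These regular points are open and dense in
$\Gamma$, and the $\lambda_j$ are local coordinates near them.

2. There is an element $w$ of the coordinate ring of $\Gamma$, nonzero
at regular points, such that $w^2=R(\lambda)$ is a polynomial and, at
regular points,
\begin{equation}\label{norm}
N(\gamma):=\langle\Psi\Psi^*\rangle
=w\,\det\Bigl(\frac{\partial p}{\partial\lambda}\Bigr).
\end{equation}
The set $\Gamma^\circ$ of regular points with $N\ne0$ is dense.

3. If $\Omega\subset\C^n$ is open and $F$ is holomorphic on
$\lambda^{-1}(\Omega)$, then the sum of $F/w$ over the fibres of
$\lambda$ extends to a holomorphic function on $\Omega$.
\end{thm}

The proof occupies Appendices 1 and 2. The rational analogue of the
nonvanishing at the origin in part 1 is a result of Etingof and
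Ginzburg \cite{EG}. The one-dimensional form of \eqref{norm} is in
\cite{Kr,GN1}. We define the {\bf spectral measure} by
\[
d\mu=\frac{d\lambda_1\wedge\dots\wedge d\lambda_n}{w}
=\frac{d\lambda_1\wedge\dots\wedge d\lambda_n}{\sqrt{R(\lambda)}},
\qquad\text{so that}\quad dp=N\,d\mu .
\]
The rule $\Phi(x,\bar\gamma)=\overline{\Phi(-\bar x,\gamma)}$ permutes
the regular points, and so defines an anti-involution of $\Gamma$. It
conjugates $\lambda$ and $p$, and
$\overline{\Psi(x,\gamma)}=\Psi^*(x,\bar\gamma)$ for real $x$.

{\bf The canonical cycles} are the sets
$\kappa_c=\{p_I=c\}\subset\Gamma$, $c\in V$. The set
$\kappa_c^\circ=\kappa_c\cap\Gamma^\circ$ is a real $n$-manifold,
which we orient by $dp$. With
$\Gamma_\varkappa=\{\gamma:\varkappa(\gamma)=\varkappa\}$, we put
\begin{equation}\label{iter}
\int_{\kappa_c}F\,d\mu=\int_{T^*_c}\Bigl(\sum_{\gamma\in\Gamma_\varkappa}
\frac{F(\gamma)}{N(\gamma)}\Bigr)dp .
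\end{equation}
By Theorem \ref{periodic} below, $\Gamma_\varkappa\subset\Gamma^\circ$
for almost all $\varkappa$. So \eqref{iter} is the ordinary integral
over $\kappa_c^\circ$ whenever the latter converges absolutely. The
following estimates are proved in Appendix 2. Here and below, $C$ and
$M$ denote constants.

\begin{lem}\label{est}
(a) $|\partial_x^\beta\Phi(x,\gamma)|\le
C_\beta\|\lambda\|^{M+|\beta|}e^{-(p_I,x)}$ for $x\in V$,
$\gamma\in\Gamma$.

(b) If $p_I$ is at distance at least $\epsilon>0$ from the walls, then
$|w|^{-1}\le C\|\lambda\|^{M}$, with $C,M$ depending only on
$\epsilon$.

(c) The integral of $|d\lambda_1\wedge\dots\wedge d\lambda_n|$ over
$\kappa^\circ_c\cap\{|\lambda|\le r\}$ is at most $Cr^n$, uniformly in
$c$.

(d) Let $O\subset V$ be an open ball and $O'\subset O$ a closed ball.
Every point $\lambda$ of the closed set $\lambda(p_I^{-1}O')$ is the
centre of a ball of radius $C^{-1}\|\lambda\|^{-M}$ contained in the
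open set $\lambda(p_I^{-1}O)$.
\end{lem}

\head{Chapter 2. The Fourier Transform on the Spectral Variety.}

We first state the result for periodic boundary conditions. It is
proved in Appendix 3.

\begin{thm}\label{periodic}
Let $c\in V$. For almost every $\varkappa\in T^*_c$, the set
$\Gamma_\varkappa$ lies in $\Gamma^\circ$, and
$\langle\Psi(\cdot,\gamma)\Psi^*(\cdot,\gamma')\rangle=0$ for distinct
$\gamma,\gamma'\in\Gamma_\varkappa$. Every $f\in Q_\varkappa$ has the
expansion
\begin{equation}\label{series}
f=\sum_{\gamma\in\Gamma_\varkappa}
\frac{\langle f\,\Psi^*(\cdot,\gamma)\rangle}{N(\gamma)}\,\Psi(\cdot,\gamma),
\end{equation}
absolutely convergent in $Q_\varkappa$. The sequences of coefficients
that occur are exactly those decreasing faster than every power of
$\|\lambda\|$.
\end{thm}

Define the {\bf Fourier transform} by
\[
\hat f(\gamma)=\int f(x)\,\Psi^*(x,\gamma)\,dx .
\]
For $f\in Q$ with compact support this is a holomorphic function on
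$\Gamma$. For $f\in\mathcal S$ it is defined on $\kappa_0$.

\begin{thm}\label{main}
1. (Inversion.) For $f\in Q$ with compact support and every $c\in V$,
and also for $f\in\mathcal S$ and $c=0$,
\begin{equation}\label{inv}
f(x)=\frac1{(2\pi)^n}\int_{\kappa_c}\hat f(\gamma)\,\Psi(x,\gamma)\,
\frac{d\lambda_1\wedge\dots\wedge d\lambda_n}{\sqrt{R(\lambda)}} .
\end{equation}
If $c$ lies on no wall, the resulting integral for $\Theta f$ converges
absolutely, with all derivatives in $x$.

2. (Spectral decomposition.) The operators $L_j$ preserve $Q$ and
$\mathcal S$, they are symmetric for the inner product, and
$\widehat{L_jf}=\lambda_j\hat f$. For $f_1,f_2\in\mathcal S$,
\begin{equation}\label{pars}
[f_1,f_2]=\frac1{(2\pi)^n}\int_{\kappa_0}
\hat f_1(\gamma)\,\overline{\hat f_2(\bar\gamma)}\,d\mu .
\end{equation}

3. (The image.) Let $K\subset V$ be compact and convex, and put
$H_K(c)=\max_{x\in K}(c,x)$. The Fourier transform is a bijection from
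$Q_K$ onto the space of holomorphic functions $F$ on $\Gamma$ such that
\begin{equation}\label{pw}
|F(\gamma)|\le C_r\|\lambda\|^{-r}e^{H_K(p_I)}\quad\text{for every }r.
\end{equation}
\end{thm}

\begin{proof}
We have
$\langle f^\varkappa\Psi^*(\cdot,\gamma)\rangle=\hat f(\gamma)/|T|$
for $\gamma\in\Gamma_\varkappa$. Substituting \eqref{series} for
$f^\varkappa$ in the first formula \eqref{floq} gives \eqref{inv}.
Substituting it in the second, and using
$\int\Psi(x,\gamma)\bar f_2\,dx=\overline{\hat f_2(\bar\gamma)}$,
gives \eqref{pars}.

Near any point, a function $f\in Q$ agrees with an element of
$Q_\varkappa$, with $\varkappa$ as in Theorem \ref{periodic}: multiply
$f$ by a radial cutoff of small support and periodize. Applying $L_j$
to \eqref{series} term by term shows that $L_jf\in Q$. If
$f\in\mathcal S$, then some $\Theta^rL_jf$ is a Schwartz function
divisible by $\Theta^{r-1}$. Division by $\Theta$ loses finitely many
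derivatives, uniformly by periodicity, so $L_jf\in\mathcal S$.
Integration by parts gives the rest of part 2.

For $f\in Q_K$, Lemma \ref{est}(a) gives
$|\hat f|\le C\|\lambda\|^{M}e^{H_K(p_I)}$ with $M$ independent of
$f$. Applying this to the functions $L_j^rf$ gives \eqref{pw}. Now
let $F$ be any holomorphic function satisfying \eqref{pw}. For $c$ off
the walls put
\[
I_c(x)=(2\pi)^{-n}\int_{\kappa_c}F(\gamma)\,\Phi(x,\gamma)\,d\mu .
\]
By Lemma \ref{est}(a)--(c), this converges absolutely with all
derivatives, which completes part 1. Moreover $I_c/\Theta\in Q$, and
at distance at least $\epsilon$ from the walls
\begin{equation}\label{supp}
|I_c(x)|\le C_\epsilon\,e^{H_K(c)-(c,x)} .
\end{equation}

{\it Independence of the cycle.} We claim that, for fixed $x$, the
function $c\mapsto I_c(x)$ is constant almost everywhere. Let $O$ be
an open ball whose centre lies on at most one wall. Take it so small
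that $gO\cap O=\emptyset$ unless $g\in W$ fixes the centre. Let
$\sigma$ be a smooth $(n-1)$-form with compact support in $O$. If the
centre lies on no wall, let $\Pi$ be the identity map of $V$. If it
lies on $\alpha^\perp$, let $\Pi$ be the orthogonal projection onto
this wall, and require that $\sigma=\phi((\alpha,c))\,\Pi^*\rho$,
where $\rho$ is a form on the wall and $\phi$ is even and constant
near $0$. It suffices to prove that
\begin{equation}\label{stokes}
\int_V I_c(x)\,d\sigma=0 .
\end{equation}
Indeed, the first case gives constancy in each chamber, and the second
gives equality of the constants for adjacent chambers.

On $\Omega=\lambda(p_I^{-1}O)$, let $G(\lambda)$ be the sum of
$F\Phi/w$ over those points of the fibre where $p_I\in O$. The set
$p_I^{-1}O$ is open and closed in $\lambda^{-1}(\Omega)$, so $G$ is
holomorphic by Theorem \ref{variety}. The function $\Pi p_I$ is the
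average of $p_I$ over the same points. Since
$e^{i(p,l)}=\pm\Phi(l,\gamma)$ is holomorphic, $\Pi p_I$ is a bounded
pluriharmonic function on $\Omega$. By our condition on $\phi$, the
form $p_I^*\sigma$ therefore descends to a smooth form $\tilde\sigma$
on $\Omega$, which extends by zero to $\C^n$. By Fubini's theorem, the
left side of \eqref{stokes} is a constant multiple of the absolutely
convergent integral
\[
\int_{\C^n}d\bigl(G\,d\lambda_1\wedge\dots\wedge d\lambda_n\wedge\tilde\sigma\bigr).
\]
The function $RG=\sum F\Phi w$ decreases faster than every power of
$\|\lambda\|$ on $\Omega$. At the centre of a ball of radius $r$ in
$\Omega$ we have $|G|\le Cr^{-\deg R}\sup|RG|$. (Restrict to a line in
a fixed direction along which $R$ has full degree, and choose a circle
away from the roots.) By Lemma \ref{est}(d), $G$ thus decreases
rapidly on the support of $\tilde\sigma$. The same lemma and the
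gradient estimate for harmonic functions show that $\tilde\sigma$
grows at most polynomially. So the form under the sign $d$ is
integrable, and Stokes' theorem gives \eqref{stokes}.

{\it End of the proof.} Using a countable dense set of points $x$, we
get $f\in Q$ such that $I_c=\Theta f$ for almost all $c$. If
$x\notin K$, let $c\to\infty$ in \eqref{supp} inside the open cone
where $(c,x)>H_K(c)$. This shows that $f\in Q_K$. By \eqref{inv},
$\int_{\kappa_c}(F-\hat f)\Phi(x,\gamma)\,d\mu=0$ for almost all $c$
and all $x$. Replacing $x$ by $x+l$, we see that all Fourier
coefficients of
\[
\varkappa\mapsto\sum_{\gamma\in\Gamma_\varkappa}(F-\hat f)\,\Phi(x,\gamma)/N
\]
on $T_c^*$ vanish. So this series vanishes identically in $x$ for
almost all $\varkappa$, and by orthogonality $F=\hat f$ on
$\Gamma_\varkappa$. These points are dense in $\Gamma^\circ$, so
$F=\hat f$. Injectivity follows from \eqref{inv}.
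\end{proof}

\begin{rem}
If $c$ lies on a wall, in particular if $c=0$, the integrals are the
iterated ones \eqref{iter}. We do not claim absolute convergence in
this case.
\end{rem}

\begin{rem}
For $F\in C_c^\infty(\kappa_0^\circ)$, the wave packet
$f=(2\pi)^{-n}\int F\Psi\,d\mu$ lies in $\mathcal S$, by integration
by parts in $p$. Poisson summation and orthogonality give $\hat f=F$.
So the square integrable transforms are dense in
$L^2(\kappa_0^\circ,|d\mu|)$. The right side of \eqref{pars} makes
this a Krein space, with fundamental symmetry
$F(\gamma)\mapsto F(\bar\gamma)N(\gamma)/|N(\gamma)|$. In it $L_j$
becomes the self-adjoint operator of multiplication by $\lambda_j$.
\end{rem}

{\bf Example: Three particles.} For the Lam\'e operator with a
rectangular lattice, $\lambda$ is real on $\kappa_0$ \cite{GN1}: a
shift by half of the imaginary period makes the potential real and
smooth. This fails in dimension two.

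\begin{stat}
Let $\Sigma=A_2$, $m\ge1$, and let $q>0$ be small enough. Then
$\lambda_1$ takes non-real values on $\kappa_0$. For a nonempty open
set of unitary $\varkappa$, no positive inner product on $Q_\varkappa$
makes $L$ symmetric.
\end{stat}

\begin{proof}
Let $\alpha_1,\alpha_2$ be the simple roots, of square length $2$. Put
$A=2m(m+1)$ and $e_k=e^{2\pi i(k,x)}$. Take $\xi$ in the positive
chamber. On $T_\xi$, up to a real additive constant,
\[
\frac{L}{4\pi^2}=-\frac{\Delta}{4\pi^2}-A\sum_{\alpha\in\Sigma_+}\sum_{r\ge1}
\frac{r}{1-q^r}\,(e_{r\alpha}+q^re_{-r\alpha}).
\]
Fix an irrational $s\in(0,m)$, and define $k$ by $(k,\alpha_1)=-1$,
$(k,\alpha_2)=s+1$. Consider functions with the multiplier of $e_k$.
The differences
\[
|k+a\alpha_1+b\alpha_2|^2-|k|^2=2\bigl(a^2-ab+b^2-a+b(s+1)\bigr),
\qquad a,b\in\Z,
\]
vanish only for the modes $k$ and $k+\alpha_1$.

Take $\xi$ deep in the chamber and then $q$ small, so that the
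potential is small. Eliminating the other modes by a Neumann series,
we find that $|k|^2+\zeta$, with $\zeta$ small, is an eigenvalue
exactly when $\det(B(\zeta,q)-\zeta)=0$. The $2\times2$ matrix $B$ is
holomorphic, and its entries are sums over paths of modes. At $q=0$
every step raises the mode. So the diagonal entries are $O(q)$, and
the entry from $k$ to $k+\alpha_1$ is $-A+O(q)$. In the opposite
direction three paths contribute at order $q$: the direct one, and
those through $k-\alpha_2$ and $k+\alpha_1+\alpha_2$. At $\zeta=0$
their sum is $q\bigl(-A+\frac{A^2}{2s}-\frac{A^2}{2(s+1)}\bigr)$. The
equation becomes
\[
\zeta^2=A^2q\Bigl(1-\frac{m(m+1)}{s(s+1)}\Bigr)+O(|q\zeta|+q^2).
\]
The bracket is negative, so the two roots are non-real for small
$q>0$. Non-real eigenvalues persist for nearby unitary $\varkappa$. If
$\varkappa$ has trivial stabilizer, every eigenvalue of $L$ on $T_\xi$
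equals $\lambda_1(\gamma)$ for some $\gamma\in\Gamma_\varkappa$, by
Step 1 of Appendix 3.
\end{proof}

\head{Appendix 1. The Wronskian of a Commuting System.}

For $u\in E_\lambda$ put $a(u)=(\Theta u)(0)$ and
$u^-=|W|^{-1}\sum_g\det(g)\,gu$. By quasi-invariance, $\Theta u^-$ is
divisible by $\prod(\alpha,x)^{2m_\alpha+1}$. Let $b(u)$ be the value
of the quotient at $x=0$.

\begin{flem}
There is a bidifferential operator $\Wr$ with coefficients in
$\mathcal E$, independent of $\lambda$, with the following properties.

1. For $u,v\in E_\lambda$, the function $\Wr(u,v^*)$ is constant. This
pairing is nondegenerate for every $\lambda$, and
$\Wr(gu,(gv)^*)=\det(g)\Wr(u,v^*)$.

2. If a Bloch solution $\psi$ depends holomorphically on $\lambda$ in
an open set, then
$\langle\psi\psi^*\rangle=\Wr(\psi,\psi^*)\det(\partial p/\partial\lambda)$.

3. $\Wr(u^-,v^*)=C_0\,b(u)\,a(v)$, where $C_0$ does not depend on
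$\lambda$.
\end{flem}

\begin{proof}
{\it Construction.} Consider differential forms $\omega(u,v)$ whose
coefficients are bidifferential expressions over $\mathcal E$ in two
indeterminate functions. Order and weight are defined as for
operators, counting the derivatives of both $u$ and $v$. Each
expression is uniquely a sum $\sum_\beta\partial^\beta(v\,M_\beta u)$
with differential operators $M_\beta$. In this representation $d$ is
the Koszul differential $\sum\partial_j\,dx_j\wedge$ of the polynomial
ring $\C[\partial]$, and it does not affect the $M_\beta$. So closed
forms of degree less than $n$ are exact. The standard Koszul homotopy
assigns a primitive to each exact form. It commutes with $W$ and
lowers both order and weight by one.

The operations $D_j\omega(u,v)=\omega(L_ju,v)-\omega(u,L_j^tv)$
commute with each other and with $d$. Put
$\omega_\emptyset=uv\,dx_1\wedge\dots\wedge dx_n$. For
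$J=\{j_1<\dots<j_r\}$, define the $(n-r)$-form $\omega_J$ as this
primitive in the equation
\begin{equation}\label{descent}
d\omega_J=\sum_{\nu=1}^r(-1)^{\nu-1}D_{j_\nu}\omega_{J\setminus j_\nu}.
\end{equation}
The right side is exact by Lagrange's identity if $r=1$, and is closed
by induction if $r>1$. Put
$\Wr=i^n(-1)^{n(n-1)/2}\omega_{\{1,\dots,n\}}$. By Lemma \ref{ops},
its weight, and hence its order, is at most
$\sum(d_j-1)=|\Sigma_+|$. Like $\omega_\emptyset$, it transforms under
$W$ by the determinant. On a pair $(u,v^*)$ with $u\in E_\lambda$ and
$v\in E_{\lambda^0}$, the operation $D_j$ is multiplication by
$\lambda_j-\lambda^0_j$. Hence $\Wr(u,v^*)$ is constant if
$\lambda=\lambda^0$. By periodicity of the coefficients, it vanishes
on Bloch solutions $u,v$ with different multipliers.

{\it Part 2.} The form $\omega_J(\psi_\lambda,\psi^*_{\lambda^0})$ is
$e^{i(p-p^0,x)}$ times a $\Lambda$-periodic form. Average the
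coefficients of the latter over $T_\xi$ to get a constant form
$c_J(\lambda)$. Then \eqref{descent} gives
\[
i\,(p-p^0,dx)\wedge c_J=\sum_\nu(-1)^{\nu-1}
(\lambda_{j_\nu}-\lambda^0_{j_\nu})\,c_{J\setminus j_\nu}.
\]
Take $J=\{j,\dots,n\}$ and differentiate in $\lambda_j$ at
$\lambda^0$. We get
$c_{\{j+1,\dots,n\}}=i\,(\partial p/\partial\lambda_j,dx)\wedge c_{\{j,\dots,n\}}$.
These $n$ identities together give part 2.

{\it Nondegeneracy.} Apply the same construction to the operators
$P_j(-i\partial)$, obtaining $\Wr^0$. By induction on $|J|$, the
difference $\Wr-\Wr^0$ has order less than $|\Sigma_+|$. At a fixed
point $x$ off the mirrors, use the equations to write
\[
\Wr(u,v^*)=\sum_{b,b'}B_{bb'}(\lambda)\,h_b(\partial)u\;h_{b'}(\partial)v^* .
\]
With $\deg\lambda_j=d_j$, the polynomial $B_{bb'}$ has degree at most
$|\Sigma_+|-\deg h_b-\deg h_{b'}$, and its part of this degree is the
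entry $B^0_{bb'}$ for $\Wr^0$. Since
$2\sum\deg h_b=|W|\,|\Sigma_+|$, it follows that $\det B=\det B^0$ is
a constant. For generic $k$, the pairing $\Wr^0$ is diagonal on the
solutions $e^{i(gk,x)}$, $g\in W$. Its diagonal entries are nonzero by
part 2, applied to $P_j(-i\partial)$. So the constant is nonzero.

{\it Part 3.} Near the origin,
\[
u^-=\prod(\alpha,x)^{m_\alpha+1}\,\bigl(b(u)+O(x)\bigr),\qquad
v^*=\prod(\alpha,x)^{-m_\alpha}\,\bigl(a(v)+O(x)\bigr),
\]
with holomorphic remainders. The two products have total degree
$|\Sigma_+|$. Evaluate the constant $\Wr(u^-,v^*)$ at $tx_0$, with a
fixed generic $x_0$, and let $t\to0$. Since the weight is at most
$|\Sigma_+|$, the remainders contribute nothing. The limit is
$b(u)a(v)$ times a number independent of $u,v,\lambda$.
\end{proof}

If $v\in E_\lambda$ is $W$-invariant, then $\Wr(u,v^*)=\Wr(u^-,v^*)$
for all $u$. Parts 1 and 3 therefore give:
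\begin{equation}\label{star}
\text{a $W$-invariant $v\in E_\lambda$ with $a(v)=0$ is zero.}
\end{equation}
In particular, the invariants in $E_\lambda$ have dimension at most
one. For a regular Bloch solution $\psi$, the pairing is diagonal in
the basis $g\psi$. Hence
\begin{equation}\label{wab}
0\ne\Wr(\psi,\psi^*)=|W|\Wr(\psi^-,\psi^*)=|W|\,C_0\,b(\psi)\,a(\psi).
\end{equation}

\head{Appendix 2. The Spectral Variety. Proofs of Theorem
\ref{variety} and Lemma \ref{est}.}

We use the structure $\R_{\rm an}$ of globally subanalytic sets; see
\cite{DM}. A set is {\bf definable} if it is described by a first
order formula in polynomials and restrictions of analytic functions to
compact cubes. Definable sets have the usual dimension theory and the
following two properties.

(D1) In a definable family of sets, the number of connected components
is bounded.

(D2) A definable function which is bounded on the bounded subsets of
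its domain grows at most polynomially.

\medskip
{\bf The normal form of Bloch solutions.} We use the theta function
ansatz of \cite{CEO}. Let $\mathcal H$ be the finite-dimensional space
of entire functions $\vartheta$ such that
$\vartheta/\Theta\in\mathcal E$, with a fixed Hermitian norm. Define
$\varrho>0$ by $\sum m_\alpha(\alpha,l)(\alpha,x)=\varrho\,(l,x)$. The
function
\begin{equation}\label{normal}
\psi=e^{i(k,x)}u(x),\qquad u(x)=\vartheta(x+z)/\Theta(x),
\end{equation}
is multiplied by $e^{i(k,l)}$ under the shift by $l\in\Lambda$, and by
$e^{i(\tau k-2\pi\varrho z,l)}$ under the shift by $\tau l$. Every
multiplier arises in this way, and $\varrho z$ can be reduced modulo
$\Lambda^*+\tau\Lambda^*$ by changing $k$. So, up to a factor, every
Bloch solution has the form \eqref{normal} with $|z|\le r_0$ and
$|\vartheta|=1$, for a fixed $r_0$. Let $Y$ be the set of all such
$(\lambda,k,z,\vartheta)$ with $\psi\in E_\lambda$.

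The equations $e^{-i(k,x)}L_je^{i(k,x)}u=\lambda_ju$ are polynomial in
$k,\lambda$, and may be tested on a small closed ball off the mirrors.
So $Y$ is closed and definable. On this ball the derivatives of $u$
are bounded and $\max|u|$ is bounded below, by compactness. Therefore
\begin{equation}\label{lk}
\lambda_j=P_j(k)+O\bigl((1+|k|)^{d_j-1}\bigr),\qquad
\|\lambda\|\asymp1+|k|\qquad\text{on }Y.
\end{equation}
For fixed $k$ only finitely many $\lambda$ occur, because $L$ has
compact resolvent on $T_\xi$ for each multiplier. By (D1),
\begin{equation}\label{count}
\text{the number of values of $\lambda$ over a given $k$ is bounded on $Y$.}
\end{equation}

An element $g\in W$ fixes the multiplier exactly when both $k-gk$ and
$\tau(k-gk)-2\pi\varrho(z-gz)$ lie in $2\pi\Lambda^*$. Taking
imaginary parts, we see that $k-gk$ is then bounded by a constant. So
both lattice vectors range over a finite set, and the subset
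$Y_{\rm reg}\subset Y$ of regular solutions is definable.

Let $U$ be the set of $\lambda$ for which one, and hence every, Bloch
solution is regular. Let $Z$ be the set of $\lambda$ for which some
Bloch solution has $a(\psi)=0$, or has a multiplier whose stabilizer
is of order greater than $2$.

\begin{lem}\label{codim}
The sets $\C^n\setminus U$ and $Z$ are analytic, of codimension at
least $1$ and $2$ respectively.
\end{lem}

\begin{proof}
Both are images of analytic subsets of the projective bundle
$\mathbb P(E)$, so they are analytic by Remmert's theorem.

Consider a sequence in $Y$ with $k\to\infty$, $k/|k|\to e$, and
$(z,\vartheta)$ convergent. Since $k-gk$ is bounded for $g$ in the
stabilizer of the multiplier, these stabilizers eventually fix $e$. If
$e$ is orthogonal to no root, the solutions are eventually regular. By
\eqref{lk} this applies to $\lambda=P(tk_0)$, with $k_0$ generic and
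$t\to\infty$. So $U\ne\emptyset$.

Suppose that all $\lambda$ in the sequence lie in $Z$, and that the
solutions $\psi$ are those in the definition of $Z$. We claim that $e$
is orthogonal to at least two positive roots. The solutions are not
regular, by \eqref{wab}, so otherwise $e$ is orthogonal to exactly one
positive root $\alpha$. Then eventually the stabilizer is
$\{1,s_\alpha\}$ and $a(\psi)=0$. By \eqref{star}, $\sum_gg\psi=0$.
Separating multipliers, we get $\psi+s_\alpha\psi=0$. By
quasi-invariance, $\Theta\psi$ vanishes to order $2m_\alpha+1$ on
$(\alpha,x)=0$. So the limit $u\ne0$ of the functions
$\vartheta(x+z)/\Theta$ vanishes on this mirror. As $u$ has
multipliers and $(\alpha,\Lambda)=\Z$, it vanishes on all mirrors of
$\alpha$.

Along the sequence,
$Lu-2i\partial_ku=(\lambda_1-(k,k))u$. Dividing by $|k|$ and using
\eqref{lk}, we find that the limit satisfies
$\partial_eu={\rm const}\cdot u$. So its polar set is invariant under
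translation along $e$, and contains no mirror of another root. Thus
$u$ is entire. An entire function with multipliers for
$\Lambda+\tau\Lambda$ is an exponential, by Liouville's theorem, and
has no zeros. This contradiction proves the claim.

By \eqref{lk}, the limit directions of the analytic set $P^{-1}(Z)$
therefore lie in a finite union of subspaces of codimension $2$. Take
a complex $2$-plane meeting these subspaces only at $0$. Each of its
translates meets $P^{-1}(Z)$ in a compact analytic set, hence in a
finite set. So $Z$ has codimension at least $2$.
\end{proof}

{\bf Proof of Theorem \ref{variety}.} {\it Step 1: a product on the
dual bundle $E'$.} For $\lambda\in U$, normalize the Bloch solutions
by $a=1$, using \eqref{wab}. They form a basis of $E_\lambda$. This
identifies $E'_\lambda$ with the algebra of functions on a set of
$|W|$ points, with unit $a$. We show that the product extends
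holomorphically to all $\lambda$.

Let $\lambda^0\notin U\cup Z$. Near $\lambda^0$, split $E$ into
translation-invariant subbundles, one for each multiplier occurring in
$E_{\lambda^0}$. At $\lambda^0$ each of them contains a Bloch solution
with $a\ne0$, so each $W$-orbit of subbundles contributes a nonzero
invariant. By \eqref{star} there is only one orbit. The stabilizers
have order $2$, so the subbundles have rank $2$. On one of them,
complete $a$ to a local frame $a,t$ of the dual. Over $U$, let
$t_1,t_2$ be the values of $t$ on the two normalized Bloch solutions.
They are bounded near $\lambda^0$, since otherwise a rescaled limit
would be a Bloch solution in $E_{\lambda^0}$ with $a=0$. Hence
$t_1+t_2$ and $t_1t_2$ extend holomorphically, and so does the product
$t^2=(t_1+t_2)t-t_1t_2\,a$. By Lemma \ref{codim} and Hartogs' theorem,
the product extends over $Z$ as well.

{\it Step 2: bounds.} The values of a section $t$ of $E'$ on the
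normalized regular Bloch solutions are eigenvalues of multiplication
by $t$. So these solutions are bounded over bounded sets of $\lambda$.
They are the functions \eqref{normal} divided by $\vartheta(z)$. Hence
$1/\vartheta(z)$ is bounded on bounded subsets of $Y_{\rm reg}$, and
grows at most polynomially by (D2). For
$\Phi=e^{i(k,x)}\vartheta(x+z)/\vartheta(z)$ this gives
\begin{equation}\label{bound}
|\partial_x^\beta\Phi|\le C_\beta\|\lambda\|^{M+|\beta|}e^{-\im(k,x)},
\qquad|\im x|\le1 .
\end{equation}

{\it Step 3: algebraicity.} The Taylor coefficients of $\Theta u$ at
the origin are sections of $E'$, and they span every fibre. Let
$\mathcal A$ be the $\C[\lambda]$-algebra they generate. It is
reduced. The traces of its elements are entire and of polynomial
growth by \eqref{bound}, so they are polynomials. Choose
$t_b\in\mathcal A$ forming a basis at one point of $U$. The map
$t\mapsto(\operatorname{tr}tt_b)_b$ embeds $\mathcal A$ in
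$\C[\lambda]^{|W|}$, so $\mathcal A$ is a finite module.

Let $\mathcal O$ be the sheaf of holomorphic functions of $\lambda$.
The map $\mathcal A\otimes_{\C[\lambda]}\mathcal O\to\mathcal O(E')$
is onto. It is also injective: our embedding stays injective after
tensoring with $\mathcal O$, by flatness, and it factors through this
map. Hence $\Gamma=\operatorname{Spec}\mathcal A$ is finite and flat
of degree $|W|$ over $\C^n$, and the holomorphic functions on
$\lambda^{-1}(\Omega)$ are the sections of $E'$ over $\Omega$.

A point $\gamma\in\Gamma$ is a character of the algebra $E'_\lambda$,
that is, an element $\Psi(\cdot,\gamma)\in E_\lambda$ with $a=1$. Over
$U$ these are the normalized regular Bloch solutions. A flat map is
open, so the regular points are dense. By passing to limits, every
$\Psi(\cdot,\gamma)$ is a Bloch solution and $W$ is transitive on all
fibres. This proves part 1.

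{\it Step 4.} Put $w=\Wr(\Psi,\Psi^*)$. By \eqref{wab},
$w=|W|C_0\,b(\Psi)$. So $w$ lies in $\mathcal A$, is anti-invariant,
and is nonzero at regular points. Thus
$w^2=|W|^{-1}\operatorname{tr}w^2$ is a polynomial. Formula
\eqref{norm} is part 2 of the Fundamental Lemma. By \eqref{count} the
fibres of $\varkappa$ are countable, so
$\det(\partial p/\partial\lambda)$ does not vanish on an open set.
This proves part 2.

Over $U$, the sum of $\Psi/w$ over a fibre is the unique
$u\in E_\lambda$ such that $\Wr(u,v^*)=a(v)$ for all $v$. By
nondegeneracy, it extends to a holomorphic section of $E$. Applying a
section of $E'$ to it gives part 3. \qed

\medskip
{\bf Proof of Lemma \ref{est}.} Part (a) follows from \eqref{bound} by
continuity. The set of all pairs $(\lambda(\gamma),p_I(\gamma))$ is
the closure of the image of $Y_{\rm reg}$, so it is definable. If
$p_I$ lies on no wall, then $\gamma$ is regular and $R(\lambda)\ne0$.
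So (b) follows from (D2), applied to $1/|R|$ on a closed set. Part (d)
follows in the same way, using the reciprocal of the distance to the
complement of $\lambda(p_I^{-1}O)$.

By \eqref{count}, the sets $\lambda(Y\cap\{\im k=c\})$ form a
definable family of real dimension at most $n$. Their projections to
each real coordinate $n$-plane in $\C^n$ have finite fibres almost
everywhere, of uniformly bounded size by (D1). The area formula gives
(c). \qed

\head{Appendix 3. Periodic Boundary Conditions. Proof of Theorem
\ref{periodic}.}

Call $\varkappa$ {\bf generic} if it has trivial stabilizer in $W$ and
is not a critical value of the map $\gamma\mapsto\varkappa(\gamma)$ on
the regular points. The other characters lie in countably many complex
submanifolds of dimension less than $n$. They have measure zero in
each $T^*_c$, since a nonzero holomorphic function cannot vanish on a
subset of $V+ic$ of positive measure. For generic $\varkappa$ we have
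$\Gamma_\varkappa\subset\Gamma^\circ$, by \eqref{norm}. Distinct
points of $\Gamma_\varkappa$ have distinct $\lambda$, so integration
by parts gives the orthogonality.

\medskip
{\bf Step 1: completeness on the shifted torus.} Let $L^2_\varkappa$
be the Hilbert space of functions on $V+i\xi$ with multiplier
$\varkappa$. On it, $L$ is similar to $-\Delta$ plus a first order
operator with smooth coefficients on a torus. Keldysh's theorem
\cite[Chapter V]{GK} says that a relatively compact perturbation of a
self-adjoint operator whose resolvent lies in a Schatten class has
discrete spectrum and a complete system of root vectors. The root
spaces of $L$ are finite-dimensional and consist of smooth functions,
so they split into joint root spaces of the $L_j$.

By (B), a joint eigenfunction extends to some $u\in E_\lambda$. If
$\varkappa$ has trivial stabilizer, the functions $gu$ have distinct
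$\Lambda$-multipliers. So they form a basis of $E_\lambda$, and each
is also an eigenvector of the translations in $\tau\Lambda$. Thus $u$
is a multiple of $\Psi=\Psi(\cdot,\gamma)$ with
$\gamma\in\Gamma_\varkappa$.

Suppose that the joint root space is larger than $\C\Psi$. Then it
contains $\phi$ with $(L_j-\lambda_j)\phi=v_j\Psi$ and $v\ne0$. Let a
dot denote the derivative in $\lambda$ in the direction $v$. Then
$\dot\Psi-\phi\in E_\lambda$, and the translation $t_l$ by
$l\in\Lambda$ satisfies
\[
(t_l-\varkappa(l))(\dot\Psi-\phi)=\dot\varkappa(l)\,\Psi .
\]
As $t_l$ is diagonalizable on $E_\lambda$, this forces
$\dot\varkappa=0$, so $\varkappa$ is a critical value. Hence for
generic $\varkappa$ the functions $\Psi(\cdot,\gamma)$,
$\gamma\in\Gamma_\varkappa$, are complete in $L^2_\varkappa$. Applying
this to $-\xi$, we see that the $\Psi^*(\cdot,\gamma)$ are complete in
$L^2_{1/\varkappa}$.

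\medskip
{\bf Step 2: small denominators.} We show that for almost every
$\varkappa\in T^*_c$,
\begin{equation}\label{small}
|N(\gamma)|^{-1}\le C_\varkappa\|\lambda\|^{M},\qquad\gamma\in\Gamma_\varkappa .
\end{equation}
For the function \eqref{normal}, the mean
$\nu=\langle\psi\psi^*\rangle$ is an analytic function of
$(z,\vartheta)$ alone. On $Y_{\rm reg}$ we have
$N=\nu/\vartheta(z)^2$, so it suffices to bound $\nu$ from below. For
$r\ge1$, let $S(r,\epsilon)$ be the set of $k\in V+ic$ with $|k|\le r$
over which $Y$ has a point with $|\nu|\le\epsilon$. These compact sets
form a definable family. As $\epsilon\to0$ they decrease to $S(r,0)$.
This set has measure zero, since its points give non-generic
characters.

By compactness, for small $\epsilon>0$ the set $S(r,\epsilon)$
contains no coordinate cube of side $\delta=r^{-n-1}$. The supremum of
such $\epsilon\le1$ is a positive, nonincreasing, definable function
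of $r$. By (D2) there is $M$ such that $S_0=S(r,r^{-M})$ contains no
such cube for large $r$.

With the coordinate vectors $\mathbf e_j$, put
$S_j=\{k:k+[0,\delta]\mathbf e_j\subset S_{j-1}\}$. Then $S_n$ is
empty. By (D1), each line parallel to $\mathbf e_j$ meets $S_{j-1}$ in
a bounded number of intervals. So $S_{j-1}\setminus S_j$ has volume at
most $C\delta r^{n-1}$, and $S_0$ has volume at most $Cr^{-2}$. Apply
the Borel--Cantelli lemma to the images in $T^*_c$ of the sets
$S(r,r^{-M})$, $r=1,2,\dots$. For almost every generic $\varkappa$ we
obtain $|\nu|>(1+|k|)^{-M}$ when $|k|$ is large. By \eqref{lk} and
\eqref{count}, this proves \eqref{small}.

\medskip
{\bf Step 3: the expansion.} Fix a generic $\varkappa$ satisfying
\eqref{small}. The vectors $k$ of the points of $\Gamma_\varkappa$ lie
in one coset of $2\pi\Lambda^*$, with bounded multiplicity by
\eqref{count}. By \eqref{bound}, every series in the
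$\Psi(\cdot,\gamma)$ with rapidly decreasing coefficients converges
absolutely in $Q_\varkappa$, and orthogonality recovers its
coefficients.

Since $\im k=c$ is fixed, $|\lambda_1|\asymp\|\lambda\|^2$ for large
$k$. For $f\in Q_\varkappa$ we have
$\lambda_1^r\langle f\Psi^*\rangle=\langle(L^rf)\Psi^*\rangle$. By
\eqref{bound}, the right side is at most a continuous seminorm of $f$
times $\|\lambda\|^{M}$, with $M$ independent of $r$. Together with
\eqref{small}, this shows that the coefficients in \eqref{series}
decrease rapidly, and that the series defines a continuous operator
$\mathcal P$ on $Q_\varkappa$.

By Lemma \ref{dense}, it remains to prove that $\mathcal Pf=f$ when
$\Theta f$ is holomorphic in a strip around $V$. Take $\xi$ small. By
Lemma \ref{indep}, we may compute $\langle f\Psi^*\rangle$ on any of
the tori $T_{g\xi}$, $g\in W$. Since $W$ acts irreducibly, the origin
is interior to the convex hull of $W\xi$. So \eqref{bound} gives
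\[
|\langle f\Psi^*\rangle|\le C\|\lambda\|^M\min_{g\in W}e^{(\re k,g\xi)}
\le C'e^{-\epsilon|k|}
\]
for some $\epsilon>0$. Hence the series for $\Theta\mathcal Pf$
converges locally uniformly in a narrower strip. On a torus $T_{\xi'}$
inside that strip, $f-\mathcal Pf$ is orthogonal to all the
$\Psi^*(\cdot,\gamma)$. By Step 1 it vanishes there, and by
analyticity it vanishes identically. \qed

\begin{thebibliography}{99}

\bibitem{GN1} P. Grinevich, S. Novikov, Singular finite-gap operators
and indefinite metrics, Russian Math. Surveys 64:4 (2009), 625--650;
arXiv:0903.3976.

\bibitem{GN2} P. Grinevich, S. Novikov, Singular soliton operators and
indefinite metrics, Bull. Braz. Math. Soc. 44 (2013), 809--840.

\bibitem{CV} O. Chalykh, A. Veselov, Commutative rings of partial
differential operators and Lie algebras, Comm. Math. Phys. 126 (1990),
597--611.

\bibitem{FV} G. Felder, A. Varchenko, Three formulae for
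eigenfunctions of integrable Schr\"odinger operators, Compositio Math.
107 (1997), 143--175.

\bibitem{BEG} A. Braverman, P. Etingof, D. Gaitsgory, Quantum
integrable systems and differential Galois theory, Transform. Groups 2
(1997), 31--56.

\bibitem{CEO} O. Chalykh, P. Etingof, A. Oblomkov, Generalized Lam\'e
operators, Comm. Math. Phys. 239 (2003), 115--153.

\bibitem{EV} P. Etingof, A. Varchenko, The orthogonality and qKZB-heat
equation for traces of $U_q(\mathfrak g)$-intertwiners, Duke Math. J.
128 (2005), 83--117.

\bibitem{CE} O. Chalykh, P. Etingof, Orthogonality relations and
Cherednik identities for multivariable Baker--Akhiezer functions, Adv.
Math. 238 (2013), 246--289.

\bibitem{FHV} M. Feigin, M. Halln\"as, A. Veselov, Baker--Akhiezer
functions and generalised Macdonald--Mehta integrals, J. Math. Phys.
54 (2013), 052106.

\bibitem{O} E. Opdam, Harmonic analysis for certain representations of
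graded Hecke algebras, Acta Math. 175 (1995), 75--121.

\bibitem{T} K. Takemura, On the eigenstates of the elliptic
Calogero--Moser model, Lett. Math. Phys. 53 (2000), 181--194.

\bibitem{Ch} I. Cherednik, Elliptic quantum many-body problem and
double affine Knizhnik--Zamolodchikov equation, Comm. Math. Phys. 169
(1995), 441--461.

\bibitem{EFMV} P. Etingof, G. Felder, X. Ma, A. Veselov, On elliptic
Calogero--Moser systems for complex crystallographic reflection
groups, J. Algebra 329 (2011), 107--129.

\bibitem{BC} Yu. Berest, O. Chalykh, Quasi-invariants of complex
reflection groups, Compositio Math. 147 (2011), 965--1002.

\bibitem{Ca} H. Cartan, Vari\'et\'es analytiques r\'eelles et
vari\'et\'es analytiques complexes, Bull. Soc. Math. France 85 (1957),
77--99.

\bibitem{M} B. Malgrange, Ideals of Differentiable Functions, Oxford
University Press, 1966.

\bibitem{H} L. H\"ormander, The Analysis of Linear Partial
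Differential Operators I, Springer, 1983.

\bibitem{EG} P. Etingof, V. Ginzburg, On $m$-quasi-invariants of a
Coxeter group, Mosc. Math. J. 2 (2002), 555--566.

\bibitem{Kr} I. Krichever, Spectral theory of finite-zone
nonstationary Schr\"odinger operators. A nonstationary Peierls model,
Funct. Anal. Appl. 20 (1986), 203--214.

\bibitem{DM} L. van den Dries, C. Miller, Geometric categories and
o-minimal structures, Duke Math. J. 84 (1996), 497--540.

\bibitem{GK} I. Gohberg, M. Krein, Introduction to the Theory of
Linear Nonselfadjoint Operators, Amer. Math. Soc., 1969.

\end{thebibliography}

\end{document}
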